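\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}
\newcommand{\bH}{\mathbf H}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bL}{\mathbf L}
\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bU}{\mathbf U}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}

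\title[Semisimplicity without independence or moments]
{Semisimplicity of the Lyapunov spectrum without independence or moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be the cocycle generated by a stationary ergodic sequence of invertible matrices over a complete separable valued field. Suppose that $A$ is strongly irreducible, in a sense which is the usual one for random walks. We show that $A$ is block conformal, up to a permutation of the blocks, and that one block dominates the others. No independence, mixing or moment assumption is made. Over the reals we identify the blocks. This extends a theorem of Eskin and Matheus on bounded real cocycles over symmetric random walks.

One might hope to test irreducibility only on subspaces determined both by the past and by the future. We show that this suffices for weak Bernoulli sequences with countably many states, and that it fails if either of these two conditions is dropped.
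\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Statement of the main results}

Let $k$ be a field which is complete and separable for a non-trivial absolute value. Examples are $\R$ and $\mathbb C$ (with the usual absolute value), $\mathbb Q_p$, $\mathbb F_q((t))$ and $\mathbb C_p$. Put $V=k^d$.

Let $\Sigma$ be a standard Borel space, $T$ the left shift on $\Omega=\Sigma^{\Z}$, and $\beta$ an ergodic $T$-invariant probability measure. A Borel map $A:\Sigma\to GL(V)$ generates a cocycle: we set $A(\omega)=A(\omega_0)$ and
\[
A^n(\omega)=A(\omega_{n-1})\cdots A(\omega_0),\qquad A^{-n}(\omega)=A^n(T^{-n}\omega)^{-1}\qquad(n\ge0).
\]
These are our only standing assumptions. Write $\omega=(v,u)$, where $v=(\omega_n)_{n<0}$ is the \emph{past} and $u=(\omega_n)_{n\ge0}$ is the \emph{future}. Let $\beta_v$ be the conditional law of $u$ given $v$.

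\begin{definition}\label{d.persistent}
A measurable function $F$ of the past, with values in a standard Borel space, is \emph{persistent} if, for all $v,v'$ in some set of full measure,
\[
F(v)\ne F(v')\quad\Longrightarrow\quad\beta_v\perp\beta_{v'} .
\]
\end{definition}

For a random walk on a space $X$, the persistent functions are exactly the functions of the position at time $0$; see \S\ref{s.examples}.

\begin{definition}[Strong irreducibility]
A family $y(\omega)$ is \emph{invariant} if $A(\omega)y(\omega)=y(T\omega)$ a.e. We call $A$ \emph{irreducible} if no persistent family of non-zero proper subspaces of $V$ is invariant, and \emph{strongly irreducible} if the same holds for non-empty finite sets of such subspaces. The \emph{algebraic hull} $H$ is the smallest algebraic subgroup of $GL(V)$ which contains $C(T\omega)^{-1}A(\omega)C(\omega)$ a.e., for some persistent map $C$ with values in $GL(V)$.
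\end{definition}

The hull exists and is unique up to conjugation (\S\ref{s.hulls}).

\begin{definition}
We call $A$ \emph{block conformal} if there are a measurable splitting $V=E_1(\omega)\oplus\dots\oplus E_r(\omega)$, measurable norms $\|\cdot\|_\omega$ on the blocks $E_j(\omega)$, and real functions $\lambda_j$, such that a.e. $A(\omega)$ maps each block at $\omega$ onto a block at $T\omega$ and
\[
\|A(\omega)w\|_{T\omega}=e^{\lambda_j(\omega)}\|w\|_\omega\qquad\text{for all }w\in E_j(\omega).
\]
The norms must come from inner products if $k=\R$ or $\mathbb C$, and must be ultrametric otherwise.
\end{definition}

Our main result is the following.

\begin{theorem}\label{t.main}
\begin{itemize}
\item[(a)] If $A$ is irreducible, or more generally if $V$ is a semisimple $H$-module, then $A$ is block conformal. If moreover $H$ is Zariski connected, every block is invariant.
\item[(b)] If $A$ is strongly irreducible, the blocks and the norms can be chosen so that $E_1$ is invariant and
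\[
\lambda_1(\omega)>\lambda_j(\omega)\qquad\text{for all $j\ge2$ and a.e. }\omega .
\]
The block $E_1$ depends only on the past, and $E_2\oplus\dots\oplus E_r$ depends only on the future.
\end{itemize}
\end{theorem}

Lyapunov exponents need not exist here. Still, (b) and the ergodic theorem for positive functions show that $E_1$ outgrows the other blocks at an exponential rate, possibly infinite. Over $\R$ we can say what the blocks are.

\begin{theorem}\label{t.real}
Let $k=\R$ and let $H$ be Zariski connected and reductive. Let $\mathfrak a$ be the Lie algebra of a maximal split torus of $H$, let $\mathfrak a^{++}$ be an open Weyl chamber, and write the centralizer of $\mathfrak a$ in $H$ as $M\exp\mathfrak a$ with $M$ compact. Then $A$ is measurably conjugate to a cocycle with values in $M\exp\mathfrak a^{++}$.

In particular, if $H\supset SL_d(\R)$, then $A$ is conjugate to a diagonal cocycle whose entries satisfy $|a_1(\omega)|>\dots>|a_d(\omega)|$ a.e.
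\end{theorem}

Eskin and Matheus \cite{EM} proved block conformality, with a single top block, for strongly irreducible real cocycles over a random walk. They assume that the acting group is a semisimple Lie group, that the step distribution is symmetric and compactly supported, that the stationary measure is invariant, that the cocycle is bounded, and that the hull is $\R$-simple. Their proof builds on the work of Guivarc'h--Raugi \cite{GR} and Goldsheid--Margulis \cite{GM}. For independent matrices, see also \cite{BQ} for local fields and \cite{Pe} for contraction without moments.

The closest later work is that of Bader and Furman \cite{BF1,BF2}. They prove simplicity of the spectrum for integrable Zariski dense cocycles in real semisimple groups, when the joint law of the ideal past and the ideal future is equivalent to a product measure. Their method is carried over to groupoids in \cite{Gpd}. The simplicity criterion of Avila and Viana \cite{AV} also assumes a product structure.

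We take from Bader and Furman the plan of comparing the forward, backward and two-sided hulls, and Proposition~\ref{p.hulls}(b) is a form of their relative metric ergodicity. Proposition~\ref{p.hulls}(a) is Zimmer's amenable reduction \cite{Zi}, proved with seminorms as in Bader--Duchesne--L\'ecureux \cite{BDL}. The martingale argument of \S\ref{s.structure} goes back to Furstenberg and to \cite{GR}. The main new point is that Definition~\ref{d.persistent}, together with a zero one law valid for every stationary process, takes the place of a product structure.

\subsection{Random walks and other examples}\label{s.examples}

A \emph{function of the present} is one which agrees a.e. with a function of $v$ and also with a function of $u$. Such a function $F$ is persistent, because $\beta_v$ is carried by the futures on which it equals $F(v)$.

The measure $\beta$ is \emph{weak Bernoulli} if the total variation distance $\varepsilon_n$ between the law of $((\omega_i)_{i<-n},u)$ and the product of its two marginals tends to $0$. For countable $\Sigma$, it has \emph{finite energy} if its null sets are preserved when a permutation of $\Sigma$ is applied to one coordinate.

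\begin{proposition}\label{p.examples}
\begin{itemize}
\item[(a)] If $v$ and $u$ are independent given a function $x$ of the present, then every persistent function is a function of $x$.
\item[(b)] If $\Sigma$ is countable and $\beta$ is weak Bernoulli, then every persistent function is a function of the present.
\item[(c)] If $\Sigma$ is countable and $\beta$ has finite energy and trivial left tail, then every persistent function is constant.
\end{itemize}
\end{proposition}

\begin{proof}
Let $F$ be persistent.

(a) Two pasts drawn independently given $x$ have the same $\beta_v$, and hence the same value of $F$.

(b) Let $\beta^-,\beta^+$ be the laws of $v,u$, and let $N$ be null for $\beta^-\times\beta^+$. Write $v=v_0a$, where $a$ is a word of length $n$. Let $N'$ be the set of $(v_0,u)$ such that $(v_0a,u)\in N$ for some word $a$ of positive probability given $v_0$. There are countably many words, so $N'$ is null for the product of the marginals. Hence $\beta(N)\le\beta\{(v_0,u)\in N'\}\le\varepsilon_n$. It follows that $\beta$ has a density $p(v,u)$ with respect to $\beta^-\times\beta^+$.

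Now draw $v,v'$ independently given $u$. The law of $(v,v',u)$ has a density which vanishes where $p(v,u)p(v',u)=0$. So a.s. $\beta_v\not\perp\beta_{v'}$, and $F(v)=F(v')$. Thus $F$ is a function of $u$.

(c) If $v'$ is obtained from $v$ by applying a given transposition to a given coordinate, then $\beta_{v'}$ is equivalent to $\beta_v$ for a.e. $v$. So $F$ is a.e. invariant under the countable group generated by these maps, and it is measurable with respect to the left tail.
\end{proof}

Let a Polish group $\Gamma$ act measurably on a standard Borel space $X$, and let $A:\Gamma\times X\to GL(V)$ be a Borel cocycle. Put $\omega_n=(g_n,x_n)$ with $x_{n+1}=g_nx_n$. Then $x_0$ is a function of the present.

Suppose first that this is the random walk defined by an arbitrary probability measure $\mu$ on $\Gamma$ and an ergodic $\mu$-stationary measure $\nu$. By (a), our strong irreducibility and our hull are those of \cite{EM}. So Theorem~\ref{t.main} applies to their setting with none of the assumptions listed above. Part (a) also covers every ergodic stationary Markov chain $(x_n)$, with $\omega_n=(x_n,x_{n+1})$.

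Suppose next that $(g_n)$ is any stationary sequence whose persistent functions are constant. By (c), it may be any extremal shift-invariant Gibbs state of an absolutely summable interaction on a finite alphabet. Let $\nu$ be $\Gamma$-invariant and ergodic for the law of $g_0$, and let $x_0$ have law $\nu$ and be independent of $(g_n)$. By Fubini's theorem, the persistent functions of $(\omega_n)$ are again the functions of $x_0$. Since $T$-invariant functions are functions of the present, $\beta$ is ergodic. So Theorem~\ref{t.main} holds for these dependent steps as well, under the irreducibility hypothesis of \cite{EM}.

\subsection{The integrable case}

Theorem~\ref{t.main} gives the forward, backward and two-sided statements of \cite{EM} in the following form.

\begin{corollary}\label{c.integrable}
Let $k=\R$, let $A$ be strongly irreducible, and suppose that $\log\|A(\omega)^{\pm1}\|$ are integrable. Then every Oseledets space is a sum of blocks, and $E_1$ is the top Oseledets space.

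The image of an invariant block in the corresponding quotient of the forward Lyapunov flag depends only on the future, and so does its conformal structure. The same holds for the backward flag and the past.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{c.integrable} assuming Theorem~\ref{t.main}]
The blocks form an invariant subbundle over the finite extension $\Omega\times\{1,\dots,r\}$. By Oseledets' theorem for this subbundle, each block is the sum of its intersections with the Oseledets spaces. Compute exponents along the returns to a set on which the norms $\|\cdot\|_\omega$ are comparable to a fixed norm. We find that all non-zero vectors of a block have the same exponent, and that the exponent of $E_1$ is strictly larger than the others.

For the second part we use Ledrappier's invariance principle \cite{Le}: if an integrable cocycle depends only on the future and has a single exponent, then every invariant family of probability measures on projective space depends only on the future. Apply it to a quotient of the forward flag and to the round measure on the projectivization of the block. This measure determines the block and its conformal structure. For the backward flag, reverse time.
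\end{proof}

\subsection{Sharpness}

Ledrappier's principle, applied in both time directions, shows that the obstructions to having two distinct exponents are functions of the present, for every stationary process. It is therefore natural to ask whether Theorem~\ref{t.main} holds when irreducibility is tested only on functions of the present. By Proposition~\ref{p.examples}(b), it does for weak Bernoulli sequences with countably many states. Part (a) below shows that neither condition can be dropped. Part (b) and Theorem~\ref{t.main}(a) show that the real hulls which force block conformality are exactly the reductive ones.

\begin{theorem}\label{t.sharp}
\begin{itemize}
\item[(a)] Let $\ell\in SL_d(\R)$ have eigenvalues of at least two different moduli. There is a bounded stationary ergodic sequence $(c_n)$ in $SL_d(\R)$ such that, for $\omega_n=c_{n+1}^{-1}\ell c_n$, all functions of the present are constant and no proper algebraic subgroup of $SL_d(\R)$ contains $\omega_0$ a.s. One can make $(\omega_n)$ either $1$-dependent or finitely valued. For $\ell=\left(\begin{smallmatrix}2&1\\0&2\end{smallmatrix}\right)\oplus(\frac14)$, the cocycle $A(\omega)=\omega_0$ is not block conformal.
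\item[(b)] Every non-reductive algebraic subgroup of $GL_d(\R)$ is the hull of an i.i.d. sequence which is not block conformal.
\end{itemize}
\end{theorem}

The permutation of the blocks cannot be avoided either; see Remark~\ref{r.permute}.

\section{Algebraic groups}\label{s.groups}

Put $G=GL(V)$, and extend the absolute value to an algebraic closure $\bar k$. An \emph{algebraic subgroup} $Q\subset G$ is a subgroup defined by polynomial equations. We write $\bQ$ for its Zariski closure in $GL_d(\bar k)$. Groups in boldface are reduced and are identified with their $\bar k$-points. We write $\bQ^0$, $R(\bQ)$, $R_u(\bQ)$ for the identity component, the radical and the unipotent radical, and $Q^0=Q\cap\bQ^0$. We use the structure theory in \cite{Bo} freely.

A \emph{configuration} for $Q$ is a finite set of subspaces in a rational representation of $\bQ$, where everything is defined over a given finite extension $k'$ of $k$. We need three facts.

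\begin{itemize}
\item[(F1)] Every $\bQ$ as above is the stabilizer of a $k$-rational line in a $k$-rational representation of $GL_d$ (Chevalley's theorem).
\item[(F2)] For an algebraic action defined over $k$, the orbits of $Q$ on the $k$-points are locally closed; see \cite[\S2]{BDL} and \cite{GGM}. So the orbit space is countably separated. This applies to configurations: forget the $k'$-structure, and code finite sets of subspaces by products of Pl\"ucker vectors.
\item[(F3)] Call a subset of an affine variety over $\bar k$ \emph{bounded} if every regular function is bounded on it. Morphisms preserve boundedness. A homomorphism with finite kernel is a finite morphism, so under it preimages of bounded sets are bounded.
\end{itemize}

\subsection{A dimension count}

\begin{lemma}\label{l.count}
Let $\bH$ be reductive, possibly disconnected, and let $\bL\subset\bP_\pm\subset\bH$ be closed subgroups. Suppose that $\bP_-\bP_+$ is dense in $\bH$ and that $\bL R_u(\bP_\pm)$ has finite index in $\bP_\pm$. Then $\bP_\pm^0$ are opposite parabolic subgroups of $\bH^0$, and $\bL\cap\bH^0$ is their common Levi subgroup.
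\end{lemma}

\begin{proof}
Let $h,l,p_\pm,u_\pm,j$ be the dimensions of $\bH$, $\bL$, $\bP_\pm$, $R_u(\bP_\pm)$, $\bP_-\cap\bP_+$. For a Borel subgroup $\bB$ of $\bP_\pm^0$ we have $p_\pm+u_\pm=\dim\bB+\dim R_u(\bB)$. Since $\bB$ lies in a Borel subgroup of $\bH^0$, we get $p_\pm+u_\pm\le h$, with equality only if $\bP_\pm^0$ is parabolic. By hypothesis $p_\pm\le l+u_\pm$. Hence $2p_\pm\le h+l$, and
\[
h+l\le h+j=p_-+p_+\le h+l .
\]
So all these inequalities are equalities. Thus $\bP^0_\pm$ are parabolic, and $\bL^0\to\bP_\pm^0/R_u(\bP_\pm)$ are isogenies. Then $\bL^0$ is reductive of maximal rank. Its set of roots is symmetric, so it lies in a Levi subgroup of $\bP_\pm^0$, and it equals that Levi subgroup by dimension. As $j=l$, the two parabolic subgroups are opposite. Finally, $\bL\cap\bH^0$ normalizes both of them, so it lies in their intersection $\bL^0$.
\end{proof}

\subsection{The functions $\tau_\chi$ and the subspaces $V_\tau$}\label{s.slopes}

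Let $L\subset H\subset G$ be algebraic subgroups and let $\pi:\bH\to\bH/R_u(\bH)$ be the projection. (Over an imperfect field, $R_u(\bH)$ may be non-trivial even if $H$ is irreducible.) Suppose that $\bJ=\pi(\bL\cap\bH^0)$ is a Levi subgroup of a parabolic subgroup of $\pi(\bH^0)$ with unipotent radical $\bU$.

Let $\bZ$ be the connected center of $\bJ$, let $\bD$ be its derived group, and let $\Psi$ be the set of weights of $\bZ$ in the Lie algebra of $\bU$. Put $L_1=L\cap H^0$. This is a normal subgroup of finite index in $L$, and $\pi(L_1)$ is Zariski dense in $\bJ$. For $g\in L_1$ and a character $\chi$ of $\bZ$, set
\[
\tau_\chi(g)=\log|\chi(z)|,\qquad\text{where }\pi(g)=zs,\quad z\in\bZ,\quad s\in\bD .
\]
Since $\bZ\cap\bD$ is finite, $\tau_\chi:L_1\to\R$ is a well-defined homomorphism. It is additive in $\chi$.

\begin{lemma}\label{l.slopes}
Suppose that $V$ is a semisimple $H$-module. There are a finite set $\Theta$ of homomorphisms $L_1\to\R$ and a splitting $V=\bigoplus_{\tau\in\Theta}V_\tau$ into non-zero $L_1$-invariant subspaces, permuted by $L$, with the following properties.
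\begin{itemize}
\item[(a)] If $g\in L_1$ and $\pi(g)=zs$ with $s$ in a given bounded subset of $\bD$, then $\|gw\|\asymp e^{\tau(g)}\|w\|$ for $w\in V_\tau$, with uniform constants.
\item[(b)] If $V$ is a simple $H^0$-module, there is $\tau_1\in\Theta$ such that, for every other $\tau\in\Theta$, the difference $\tau_1-\tau$ is a non-empty sum of functions $\tau_\alpha$ with $\alpha\in\Psi$.
\end{itemize}
\end{lemma}

\begin{proof}
The \emph{slope} of a $k[L_1]$-module $Y$ is the homomorphism $g\mapsto\log|\det(g|_Y)|/\dim Y$. Let $V_\tau$ be the largest $L_1$-submodule of $V$ all of whose composition factors have slope $\tau$, and let $\Theta=\{\tau:V_\tau\neq0\}$. The sum of the $V_\tau$ is direct, and $L$ permutes them. By Clifford's theorem $V$ is a semisimple $H^0$-module, so we may assume that it is simple.

Choose an irreducible $\bH^0$-submodule of $V\otimes\bar k$. The group $R_u(\bH)$ acts trivially on it. This submodule and its $\bZ$-weight spaces are defined over a finite extension $k'$; write $W=\bigoplus W_\chi$ for their $k'$-points. As a $k[H^0]$-module, $W$ is contained in $V\otimes k'$. Hence $W\cong V^m$ for some $m\ge1$.

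Let $Y'$ be a simple $k'[L_1]$-subquotient of $W_\chi$. By Zariski density $Y'\otimes_{k'}\bar k$ is a $\bJ$-module, and $\bD$ acts on it with determinant $1$. So $Y'$ has slope $\tau_\chi$, over $k'$ and hence over $k$. If $Y\subset Y'$ is a simple $k[L_1]$-submodule, then $Y'=\sum_{a\in k'}aY$ is a direct sum of copies of $Y$. Thus every composition factor of the $k[L_1]$-module $W_\chi$ has slope $\tau_\chi$.

It follows that the isomorphism $W\cong V^m$ identifies $\bigoplus_{\tau_\chi=\tau}W_\chi$ with $V_\tau^m$. This gives $V=\bigoplus V_\tau$. It also gives (a), since $g$ acts on $W_\chi$ as $\chi(z)s$.

For (b), take the highest weight of $W$ for a Borel subgroup contained in $\bJ\bU$, and let $\chi_1$ be its restriction to $\bZ$. Every other weight of $\bZ$ in $W$ is $\chi_1$ minus a non-empty sum of elements of $\Psi$. Take $\tau_1=\tau_{\chi_1}$.
\end{proof}

\section{Cocycles and their algebraic hulls}\label{s.hulls}

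We complete all $\sigma$-algebras and identify maps which agree a.e. We use the measurable projection and selection theorems without comment.

Let $L\subset G$ be minimal among the algebraic subgroups for which there is a measurable map $c:\Omega\to G$ with
\[
B(\omega):=c(T\omega)^{-1}A(\omega)c(\omega)\in L\quad\text{a.e.}
\]
Fix such a map $c$. If $A$ takes its values in an algebraic subgroup, we may choose $L$ and $c$ inside that subgroup.

Let $\cC$ be one of four classes of maps: all measurable maps, the functions of the future, the functions of the past, or the persistent functions. Each class is stable under forming pairs and under composition with Borel maps. So the algebraic subgroups $Q\supset L$ for which $\omega\mapsto c(\omega)Q\in G/Q$ belongs to $\cC$ are stable under finite intersections, and there is a smallest one, $Q_\cC$. For the four classes we denote it by
\[
L,\qquad Q_+,\qquad Q_-,\qquad H .
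\]
Note that $L\subset Q_+$ and $L\subset Q_-\subset H$. Using a Borel section of $G\to G/Q_\cC$, choose $c'\in\cC$ with $c'Q_\cC=cQ_\cC$, and put
\begin{equation}\label{e.Aprime}
A'(\omega)=c'(T\omega)^{-1}A(\omega)c'(\omega)\in Q_\cC .
\end{equation}

\begin{lemma}\label{l.constant}
An $A'$-invariant family $y(\omega)$ of configurations for $Q_\cC$ which belongs to $\cC$ is a.e. constant, and its value is fixed by $Q_\cC$.
\end{lemma}

\begin{proof}
Put $q=c'^{-1}c\in Q_\cC$. The family $q^{-1}y$ is $B$-invariant. By (F2) and ergodicity it lies in one $L$-orbit, say $q^{-1}y=b\,y_0$ with $b:\Omega\to L$ measurable. Then $cb$ conjugates $A$ into the stabilizer of $y_0$ in $L$. By minimality $L$ fixes $y_0$, so $y=qy_0$. Let $Q\supset L$ be the stabilizer of $y_0$ in $Q_\cC$. Then $cQ=c'qQ$ is a Borel function of $(c',y)$, and so belongs to $\cC$. Hence $Q=Q_\cC$.
\end{proof}

In particular, the persistent $A$-invariant families of configurations for $G$ are the families $c(\omega)y_0$ with $y_0$ fixed by $H$. By (F1), $H$ is therefore the algebraic hull of the introduction, and the latter is unique up to conjugation. If $A$ is irreducible, $V$ is a simple $H$-module. If $A$ is strongly irreducible, $V$ is a simple $H^0$-module.

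Let $\bQ\supset\bL$ and let $\varphi$ be a homomorphism from $\bQ$ to a linear algebraic group. We say that $B$ is \emph{bounded in} that group if there are measurable sets $\Omega_1\subset\Omega_2\subset\cdots$, with union of full measure, such that each set
\[
\{\varphi(B^n(\omega)):n\in\Z,\ \omega\in\Omega_j,\ T^n\omega\in\Omega_j\}
\]
is bounded. This property is unchanged by a measurable conjugation with values in $Q$.

Theorems~\ref{t.main} and~\ref{t.real} will follow from the next result, which needs no irreducibility. Fix a finite set $\cR\subset L$ with $L=\cR L_1$.

\begin{theorem}\label{t.structure}
The group $\pi(\bQ_-^0)$ is parabolic in $\pi(\bH^0)$, with Levi subgroup $\bJ=\pi(\bL\cap\bH^0)$. In the notation of \S\ref{s.slopes} for this parabolic subgroup, write
\[
B^n(\omega)=b_ng_n,\quad\pi(g_n)=z_ns_n\qquad(b_n\in\cR,\ g_n\in L_1,\ z_n\in\bZ,\ s_n\in\bD).
\]
There is a set $\Omega_*$ of positive measure such that, for a.e. $\omega$ and for $\cN(\omega)=\{n\in\Z:T^n\omega\in\Omega_*\}$,
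\begin{itemize}
\item[(a)] the set $\{s_n:n\in\cN(\omega)\}$ is bounded;
\item[(b)] $\tau_\alpha(g_n)\to+\infty$ as $n\to+\infty$ in $\cN(\omega)$, for every $\alpha\in\Psi$.
\end{itemize}
\end{theorem}

Its proof rests on two propositions. Let $\beta_n^\omega$ be the conditional measure of $\beta$ given that the coordinates of index $<n$ are those of $\omega$. Put $\delta(\omega,\omega')=c(\omega)^{-1}c(\omega')$. If $A^n(\omega)=A^n(\omega')$, then
\begin{equation}\label{e.delta}
\delta(\omega,\omega')=B^n(\omega)^{-1}\,\delta(T^n\omega,T^n\omega')\,B^n(\omega').
\end{equation}
Since $cQ_-$ depends only on the past, $\delta(\omega,\omega')\in Q_-$ for a.e. $\omega$ and $\beta^\omega_0$-a.e. $\omega'$.

\begin{proposition}\label{p.hulls}
Let $Q$ be one of $L$, $Q_+$, $Q_-$. Then
\begin{itemize}
\item[(a)] $B$ is bounded in $\bQ/R(\bQ)$;
\item[(b)] $\bQ=\bL R_u(\bQ)$.
\end{itemize}
\end{proposition}

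\begin{proposition}\label{p.generic}
For a.e. $\omega$, the law under $\beta_0^\omega$ of the image of $\delta(\omega,\cdot)$ in $\bH/(\bH\cap\bQ_+)$ gives no mass to proper Zariski closed subsets. In particular, $\bQ_-(\bH\cap\bQ_+)$ is dense in $\bH$.
\end{proposition}

\section{Proof of Propositions~\ref{p.hulls} and~\ref{p.generic}}

Reversing time exchanges $Q_+$ and $Q_-$. So in Proposition~\ref{p.hulls} we may assume that $Q=L$ or $Q=Q_+$.

\subsection{Proof of Proposition~\ref{p.hulls}(a)}

Let $\cF$ be the full $\sigma$-algebra if $Q=L$, and that of the future otherwise. Then $T^{-1}\cF\subset\cF$. The cocycle $A'$ of \eqref{e.Aprime} is $\cF$-measurable and conjugate to $B$ in $Q$.

By (F3), the closed normal subgroups $\bN$ such that $A'$ is bounded in $\bQ/\bN$ are stable under finite intersections. Let $\bN$ be the smallest one. By (F3) again, it is connected. We must show that it is solvable. We will use the following observation twice.

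\begin{itemize}
\item[$(*)$] Suppose that $Q$ fixes a configuration $\{Y_1,\dots,Y_s\}$ of subspaces of equal dimension. Suppose that $\zeta_{\omega,i}$ are probability measures on the homothety classes of norms on $Y_i$, and that $A'(\omega)_*\zeta_{\omega,i}=\zeta_{T\omega,i'}$ whenever $A'(\omega)Y_i=Y_{i'}$. Then $\bN$ fixes every line of every $Y_i$.
\end{itemize}

To see this, fix reference norms. Let $\Omega_j$ be the set where each $\zeta_{\omega,i}$ gives mass $>1/2$ to the classes of norms within a factor $j$ of the reference norm. If $\omega,T^n\omega\in\Omega_j$, the restriction $g$ of $A'^n(\omega)$ to $Y_i$ maps some such class to another one. So $\|g\|\|g^{-1}\|\le j^4$. Thus $A'$ is bounded in the group $PGL(Y_1)^s\rtimes\mathfrak S_s$ of projective automorphisms of $\bigsqcup\PP Y_i$. By (F3), $\bN$ lies in the kernel of the map from $\bQ$ to this group. This proves $(*)$.

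Suppose that $\bN$ is not solvable. Then it maps onto a simple quotient of $\bQ^0$. Induce a non-trivial irreducible representation of this quotient from $\bQ^0$ to $\bQ$. We obtain $W=W_1\oplus\dots\oplus W_m$, where $\bQ$ permutes the $W_i$, $\dim W_i\ge2$, and $\bN$ is irreducible on each $W_i$. We pass to the points over a finite extension $k'$ over which all this is defined.

Let $\cX_i$ be the space of homothety classes of non-zero seminorms on $W_i$. If we normalize seminorms to have maximum $1$ on a fixed basis, they are uniformly Lipschitz. So $\cX=\bigsqcup\cX_i$ is compact and metrizable, and $Q$ acts continuously on it. The $\cF$-measurable families $(\zeta_\omega)$ of probability measures on $\cX$ form a weak-$*$ compact convex subset of the dual of $L^1(\cF,C(\cX))$. The map $(\zeta_\omega)\mapsto(A'(\omega)^{-1}_*\zeta_{T\omega})$ preserves this set and is affine and continuous. By the Markov--Kakutani theorem there is an $\cF$-measurable family with
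\[
A'(\omega)_*\zeta_\omega=\zeta_{T\omega}.
\]

Consider the set of those $W_i$ whose norms have positive $\zeta_\omega$-mass. By Lemma~\ref{l.constant} it is constant and fixed by $Q$. If it were non-empty, $(*)$ applied to the normalized restrictions of $\zeta_\omega$ would contradict the irreducibility of $\bN$. So $\zeta_\omega$-a.e. seminorm has a non-zero proper kernel.

The kernel is a universally measurable function of the seminorm, because the relation ``the seminorm vanishes on $Y$'' is closed. Taking Pl\"ucker lines of kernels gives an invariant $\cF$-measurable family of probability measures $\xi_\omega$ on $\PP(\bigwedge W)$. They are carried by lines which $\bN$ does not fix.

Among the subspaces $Y\subset\bigwedge W$ with $\xi_\omega(\PP Y)>0$, consider those of least dimension. Any two of them meet in a null set. So their maximal mass is attained, by finitely many subspaces $Y_1,\dots,Y_s$. By Lemma~\ref{l.constant} this configuration is constant and fixed by $Q$.

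The normalized restriction of $\xi_\omega$ to $\PP Y_i$ gives no mass to proper subspaces. So $1+\dim Y_i$ independent samples from it form a projective frame a.s. A frame determines a basis up to a common scalar, and hence the class of a sup norm. We can therefore apply $(*)$, and $\bN$ fixes every line of $Y_1$. This contradicts $\xi_\omega(\PP Y_1)>0$. \qed

\subsection{Proof of Proposition~\ref{p.hulls}(b)}

Let $Q=Q_+$, and draw $\omega,\omega'$ independently given their common future. Then $\delta_n=\delta(T^n\omega,T^n\omega')$ lies in $Q$ for $n\ge0$. The points $T^n\omega$ and $T^n\omega'$ have law $\beta$ and agree in all coordinates of index $\ge-n$. Since $c$ is a limit in measure of functions of finitely many coordinates, $\delta_n\to e$ in probability. In particular $\delta_n\in Q^0$ with probability tending to $1$.

The action of $\bQ$ by conjugation on the reductive group $\bQ^0/R_u(\bQ)$ factors through $\bQ/R(\bQ)$. It is given by polynomials, so bounded subsets of $\bQ/R(\bQ)$ act equicontinuously at $e$. With $\Omega_j$ as given by (a), the probability that $\omega,T^n\omega\in\Omega_j$ tends to $1$ as $j\to\infty$, uniformly in $n$. Hence
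\[
B^n(\omega)^{-1}\delta_nB^n(\omega)\longrightarrow e\quad\text{in }\bQ/R_u(\bQ),\text{ in probability.}
\]
By \eqref{e.delta}, the left-hand side lies in $\delta_0\bL$, whose image in $\bQ/R_u(\bQ)$ is closed. So $\delta_0$ lies a.s. in the algebraic subgroup $Q'=Q\cap\bL R_u(\bQ)$. This means that $cQ'$ depends only on the future. By minimality $Q'=Q$. \qed

\subsection{A zero one law}

\begin{lemma}\label{l.zeroone}
Let $\phi$ be an $A$-invariant family of lines in a representation of $G$, and let $\eta_\omega=\phi_*\beta_0^\omega$. There is an invariant family of subspaces $S(\omega)$, depending only on the past, such that a.e. $\eta_\omega$ gives full mass to $\PP S(\omega)$ and no mass to its proper subspaces. If $\phi$ depends only on the future, then $S$ is persistent.
\end{lemma}

\begin{proof}
Let $r$ be the least integer for which $f(\omega)=\sup_{\dim Y=r}\eta_\omega(\PP Y)$ is not a.e. zero. On $\{f>0\}$ choose a subspace $Y(v)$ of dimension $r$ and positive mass, as a measurable function of the past. The event $E=\{f>0,\ \phi(\omega)\subset Y(v)\}$ has positive measure.

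For $n\ge0$ the matrix $A^n$ is $\beta^\omega_n$-a.e. constant, so
\begin{equation}\label{e.eta}
\eta_{T^n\omega}=A^n(\omega)_*\phi_*\beta_n^\omega .
\end{equation}
Hence $f(T^n\omega)\ge\beta_n^\omega(E)$. By the martingale convergence theorem, the right-hand side tends to $1$ a.e. on $E$. The ergodic theorem then gives $f=1$ a.e.

By the choice of $r$, at most one subspace of dimension $r$ has mass $>1/2$. So exactly one of them has mass $1$. Call it $S(\omega)$. Its proper subspaces have no mass, and it is invariant by \eqref{e.eta} with $n=1$.

Suppose that $\phi$ depends only on the future, so that $\eta_\omega=\phi_*\beta_v$. If $\beta_v\not\perp\beta_{v'}$, the non-zero measure $\phi_*(\beta_v\wedge\beta_{v'})$ is carried by $\PP(S(v)\cap S(v'))$. This intersection therefore has positive mass for both pasts, and $S(v)=S(v')$.
\end{proof}

\subsection{Proof of Proposition~\ref{p.generic}}

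Let $y$ be a line with stabilizer $\bQ_+$, as in (F1). The orbit map identifies $\bH/(\bH\cap\bQ_+)$ with $\bH y$ as spaces with the Zariski topology.

For $m\ge1$, the invariant family $\phi(\omega)=c(\omega)y^{\otimes m}$ depends only on the future. By Lemmas~\ref{l.zeroone} and~\ref{l.constant}, $S(\omega)=c(\omega)S_0$ with $S_0$ invariant under $H$. Since $\phi\subset S$ a.e., $S_0$ contains $Hy^{\otimes m}$. Now $\delta(\omega,\omega')y^{\otimes m}=c(\omega)^{-1}\phi(\omega')$, and the law of this line gives no mass to proper subspaces of $S_0$.

So a homogeneous polynomial of degree $m$ over $k$ which does not vanish identically on $Hy$ is a.s. non-zero at $\delta(\omega,\omega')y$. The same holds for polynomials over $\bar k$, as we see by expanding their coefficients in a basis over $k$. This is the first assertion. The second follows because $\delta(\omega,\omega')\in Q_-$ and the quotient map is open. \qed

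\section{Proof of Theorem~\ref{t.structure}}\label{s.structure}

Put $\bP_-=\pi(\bQ_-)$ and $\bP_+=\pi(\bH\cap\bQ_+)$. By Proposition~\ref{p.hulls}(b),
\[
\bQ_-=\bL R_u(\bQ_-),\qquad\bH\cap\bQ_+=\bL\,(\bH\cap R_u(\bQ_+)).
\]
So $\pi(\bL)R_u(\bP_\pm)$ has finite index in $\bP_\pm$. By Proposition~\ref{p.generic}, $\bP_-\bP_+$ is dense in $\pi(\bH)$. Lemma~\ref{l.count} now gives the first assertion. It also shows that $\bP_-=\bU\rtimes\pi(\bL)$ and that $\dim\bU=\dim\pi(\bH)/\bP_+$.

Since $\pi(R(\bL))=\bZ$, Proposition~\ref{p.hulls}(a) shows that $B$ is bounded in $\pi(\bL)/\bZ$. Let $\Omega_j$ be the corresponding sets. The map $\bD\to\bJ/\bZ$ has finite kernel. So (a) holds as soon as $\Omega_*$ is contained in some $\Omega_j$.

For $q\in Q_-$ let $\mathsf u(q)$ be the component of $\pi(q)$ in $\bU$. The map $\mathsf u$ is continuous, and $\mathsf u(l^{-1}ql')=\pi(l)^{-1}\mathsf u(q)\pi(l)$ for $l,l'\in L$. From now on we omit $\pi$ in conjugations. Let $\theta_\omega$ be the law of $\mathsf u(\delta(\omega,\cdot))$ under $\beta_0^\omega$. The image in $\pi(\bH)/\bP_+$ of a proper closed subset $\bY\subset\bU$ is not dense, by dimension. So $\theta_\omega(\bY)=0$ by Proposition~\ref{p.generic}.

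By the martingale convergence theorem, $c_*\beta_n^\omega$ converges weakly to the Dirac mass at $c(\omega)$ for a.e. $\omega$. Hence the law of $\mathsf u(\delta(\omega,\cdot))$ under $\beta^\omega_n$ converges to the Dirac mass at $e$. By \eqref{e.delta}, this says that
\begin{equation}\label{e.contract}
B^n(\omega)^{-1}\,\theta_{T^n\omega}\,B^n(\omega)\longrightarrow\text{the Dirac mass at }e\qquad(n\to+\infty).
\end{equation}

Let $\alpha\in\Psi$. Write $\bU$ as a product of root groups, and take the coordinate of a root whose restriction to $\bZ$ is $\alpha$. Its translates under conjugation by $\bJ$ span a finite-dimensional space of regular functions on $\bU$. These functions vanish at $e$ and satisfy $f(z^{-1}xz)=\alpha(z)^{-1}f(x)$ for $z\in\bZ$. Let $N_\alpha(x)=\max|f_i(x)|$, for a basis $(f_i)$ of this space. The zero set of $N_\alpha$ is a proper Zariski closed subset of $\bU$. So there are $\epsilon>0$ and $j$ such that the set $\Omega_*$ of those $\omega\in\Omega_j$ for which
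\[
\theta_\omega\{x:N_\alpha(b^{-1}xb)\ge\epsilon\text{ for all }\alpha\in\Psi,\ b\in\cR\}>1/2
\]
has positive measure.

By (a), for a.e. $\omega$ there is $C$ such that, for all $n\in\cN(\omega)$ and $x\in\bU$,
\[
N_\alpha\bigl(B^n(\omega)^{-1}xB^n(\omega)\bigr)\ge C^{-1}e^{-\tau_\alpha(g_n)}N_\alpha(b_n^{-1}xb_n).
\]
So, for $n\in\cN(\omega)$, the measure in \eqref{e.contract} gives mass $>1/2$ to the set where $N_\alpha\ge C^{-1}\epsilon\,e^{-\tau_\alpha(g_n)}$. Since $N_\alpha$ is continuous and $N_\alpha(e)=0$, we obtain (b). \qed

\section{Proof of Theorems~\ref{t.main} and~\ref{t.real}}

\subsection{Conformal blocks}

Take the splitting of Lemma~\ref{l.slopes}. The blocks will be the spaces $c(\omega)V_\tau$, so we may work with $B$ in place of $A$. The group $L$ permutes $\Theta$. Thus $\hat T(\omega,\tau)=(T\omega,B(\omega)\tau)$ preserves the product of $\beta$ and the uniform measure on $\Theta$.

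Fix a basis and the corresponding sup norm on each $V_\tau$, and put
\[
\sigma_n(\omega,\tau)=\frac1{\dim V_\tau}\log\bigl|\det\bigl(B^n(\omega):V_\tau\to V_{B^n(\omega)\tau}\bigr)\bigr| .
\]
This is an additive cocycle over $\hat T$. By Theorem~\ref{t.structure}(a) and Lemma~\ref{l.slopes}(a), for $n\in\cN(\omega)$ and $w\in V_\tau$ we have
\begin{equation}\label{e.sigma}
\sigma_n(\omega,\tau)=\tau(g_n)+O(1),\qquad\|B^n(\omega)w\|\asymp e^{\sigma_n(\omega,\tau)}\|w\|,
\end{equation}
with constants depending only on $\omega$. Therefore
\[
\|w\|_\omega=\sup_{n\in\cN(\omega)}e^{-\sigma_n(\omega,\tau)}\|B^n(\omega)w\|
\]
is a norm on $V_\tau$. It is ultrametric if $k$ is non-archimedean. Since $\cN(T\omega)=\cN(\omega)-1$, we have $\|B(\omega)w\|_{T\omega}=e^{\sigma_1(\omega,\tau)}\|w\|_\omega$.

If $k=\R$ or $\mathbb C$, replace the unit ball by the unique ellipsoid of maximal volume that it contains. This operation commutes with linear isomorphisms, and it yields a Euclidean or Hermitian norm. If $H$ is connected, then $L=L_1$ preserves each $V_\tau$. This proves Theorem~\ref{t.main}(a).

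\subsection{The top block}

\begin{lemma}\label{l.positive}
Let $S$ preserve a probability measure, and let $E$ be a set which a.e. orbit visits infinitely often. Let $f$ be a measurable real function whose Birkhoff sums $f_n(x)$ tend a.e. to $+\infty$ along the times with $S^nx\in E$. Then $f+h\circ S-h>0$ a.e. for some measurable $h$.
\end{lemma}

\begin{proof}
The function $h_1(x)=\inf\{f_m(x):m\ge0,\ S^mx\in E\}$ is finite. The Birkhoff sums of $f'=f+h_1\circ S-h_1$ are
\[
f'_n(x)=\inf\{f_m(x):m\ge n,\ S^mx\in E\}-h_1(x).
\]
So $f'\ge0$ and $f'_n\to\infty$. Put $t=\min(f',1)$ and $h_2=\sum_{i\ge1}2^{-i}t_i$, where $t_i$ are the Birkhoff sums of $t$. Then
\[
f'+h_2\circ S-h_2=f'-t+\sum_{i\ge1}2^{-i}\,t\circ S^i>0.\qedhere
\]
\end{proof}

Suppose that $A$ is strongly irreducible. By Lemma~\ref{l.slopes}(b), Theorem~\ref{t.structure}(b) and \eqref{e.sigma}, for $\tau\ne\tau_1$ we have
\begin{equation}\label{e.gap}
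\sigma_n(\omega,\tau_1)-\sigma_n(\omega,\tau)\to+\infty\qquad\text{as }n\to+\infty\text{ in }\cN(\omega).
\end{equation}
At most one element of $\Theta$ can have this property at a given point. By the cocycle relation, $B(\omega)\tau_1$ has it at $T\omega$. So $B(\omega)\tau_1=\tau_1$, and $E_1=cV_{\tau_1}$ is invariant.

Apply Lemma~\ref{l.positive} to $\hat T$ on $\Omega\times(\Theta\setminus\{\tau_1\})$ and to $f(\omega,\tau)=\sigma_1(\omega,\tau_1)-\sigma_1(\omega,\tau)$. For $\tau\neq\tau_1$, multiply the norm $\|\cdot\|_\omega$ on $V_\tau$ by $e^{-h(\omega,\tau)}$. The difference $\lambda_1-\lambda_j$ becomes $f+h\circ\hat T-h$, which is positive.

It remains to prove the last sentence of Theorem~\ref{t.main}. Write $w=\sum w_j$ with $w_j\in E_j(\omega)$. Let $K$ be a set of measure $>1/2$ on which $\max_j\|w_j\|_\omega$ is uniformly comparable to $\|w\|$. The sums of a positive function along a.e. orbit diverge in both time directions. Hence, for a.e. $\omega$:
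\begin{itemize}
\item along any infinite set of times $n>0$ with $T^n\omega\in K$, the ratio $\|A^n(\omega)w\|/\|A^n(\omega)\|$ tends to $0$ if and only if $w_1=0$;
\item along any infinite set of times $n<0$ with $T^n\omega\in K$, the product $\|A^n(\omega)w\|\,\|A^n(\omega)^{-1}\|$ is bounded if and only if $w\in E_1(\omega)$.
\end{itemize}
By the ergodic theorem, any two points in a set of full measure visit $K$ simultaneously infinitely often, in both time directions. So two such points have the same $E_2\oplus\dots\oplus E_r$ if they have the same future, and the same $E_1$ if they have the same past. This proves Theorem~\ref{t.main}. \qed

\subsection{Proof of Theorem~\ref{t.real}}

Now $\pi$ is the identity, and $\bQ_-$ is a real parabolic subgroup of $\bH$ with real Levi subgroup $\bL$. The conformal class of $\|\cdot\|_\omega$ on $V_\tau$ is a $B$-invariant family of lines of quadratic forms. By Lemma~\ref{l.constant} it is constant and fixed by $L$. So $L$ acts on each $V_\tau$ by similarities, and $\bD(\R)$ is compact. Therefore $\bQ_-$ is a minimal real parabolic subgroup. After conjugating by an element of $H$, we have $L=M\times\exp\mathfrak a$, and the restricted roots in $\bU$ are those positive on $\mathfrak a^{++}$.

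Write $B(\omega)=m(\omega)\exp X(\omega)$. For $\alpha\in\Psi$, the function $\tau_\alpha$ vanishes on $M$ and is given on $\exp\mathfrak a$ by the corresponding restricted root. By Theorem~\ref{t.structure}(b), Lemma~\ref{l.positive} applies to $\gamma\circ X$ for each simple restricted root $\gamma$. It gives a function $h_\gamma$. The simple roots are linearly independent, so there is a measurable $h:\Omega\to\mathfrak a$ with $\gamma\circ h=h_\gamma$ for all $\gamma$. Replacing $c$ by $c\exp(-h)$ replaces $X$ by $X+h\circ T-h\in\mathfrak a^{++}$. \qed

\begin{remark}\label{r.permute}
Take an i.i.d. sequence with hull $O(2,2)$, acting on $\R^4$. It is strongly irreducible. As above, $\bL^0$ is a maximal split torus. By Propositions~\ref{p.hulls}(b) and~\ref{p.generic}, $L$ contains an element of determinant $-1$. This element fixes the top weight line and exchanges the two middle ones. By Lemma~\ref{l.constant}, there is no splitting into conformal blocks which are all invariant.
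\end{remark}

\section{Proof of Theorem~\ref{t.sharp}}

\subsection{Proof of Theorem~\ref{t.sharp}(a)}

Let $\Gamma$ be a cocompact lattice in $SL_d(\R)$. Take a smooth non-negative function which is positive exactly on a connected, relatively compact open set $O$ meeting every coset $c\Gamma$. Dividing it by its periodization, we get a smooth $\rho$ with $\sum_{\gamma\in\Gamma}\rho(c\gamma)=1$. Normalize Haar measure so that $\int\rho=1$. We use one of two sequences.
\begin{itemize}
\item[(i)] The $c_n$ are independent with density $\rho$. Then $(\omega_n)$ is $1$-dependent.
\item[(ii)] A point $x\in SL_d(\R)/\Gamma$ is drawn from Haar measure. Given $x$, the $c_n$ are independent, and $c_n$ is drawn from the coset $\ell^nx$ with weights $\rho$. Then $\omega_n$ lies in a bounded, hence finite, subset of $\Gamma$.
\end{itemize}
In both cases $(c_n)$ is stationary and ergodic; in (ii) this follows from Moore's ergodicity theorem \cite{Zi}. In both cases $c_0$ has density $\rho$, and the $c_n$ are independent given $c_0$.

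Let $E$ be an event determined by the past of $(\omega_n)$ and also by its future. Past and future are independent given $c_0$, so $1_E=f(c_0)$ for some $f:O\to\{0,1\}$. Let $P_c$ be the law of the future given $c_0=c$.

Let $\mathfrak n^s$ and $\mathfrak n^u$ be the sums of the generalized eigenspaces of $\operatorname{Ad}\ell$ with eigenvalues of modulus $<1$ and $>1$. For small $X\in\mathfrak n^s$, put $h_n=\ell^n\exp(X)\ell^{-n}$. Then $\|h_n-e\|\le Ce^{-\kappa n}\|X\|$ for $n\ge0$, with $\kappa>0$. Replacing $(c_n)$ by $(h_nc_n)$ does not change $(\omega_n)$.

For $n\geq1$, compare the law of $h_nc_n$ given $c_0=c$ with the law of $c_n$ given $c_0=h_0c$. They have densities $\rho(h_n^{-1}\,\cdot)$ and $\rho$, with respect to Haar measure in case (i) and to counting measure on one and the same coset in case (ii). So their total variation distance is $O(e^{-\kappa n}\|X\|)$, uniformly in $c$. Summing over $n$ gives $|P_c(E)-P_{h_0c}(E)|<1$ for small $X$. Hence $f(h_0c)=f(c)$ for a.e. $c\in O\cap h_0^{-1}O$.

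Thus the right-invariant vector fields given by $\mathfrak n^s$ annihilate the distribution $f$ on $O$. Using the past, so do those given by $\mathfrak n^u$. These two spaces generate a non-zero ideal of $\mathfrak{sl}_d(\R)$, hence all of it. So $f$ is a.e. constant, and $E$ is trivial.

For the other assertions we use Poincar\'e recurrence and the following consequence of the Jordan form: a recurrent point of a real projective transformation is fixed by its hyperbolic part and by its unipotent part.

Suppose that $\omega_0$ a.s. fixes a line $y$ in some representation. Then $c_1y=\ell c_0y$, so the law of $c_0y$ is $\ell$-invariant. Hence the hyperbolic part $\ell_h\neq e$ of $\ell$ fixes $cy$ for a.e. $c\in O$, and so for all $c$. The conjugates of $\ell_h$ generate $SL_d(\R)$, which therefore fixes $y$. By (F1), no proper algebraic subgroup contains $\omega_0$ a.s.

Finally, let $\ell$ be the $3\times3$ matrix in the statement, and suppose that $A$ is block conformal. The law of the unordered splitting $\{c_0E_j\}$ is $\ell$-invariant. As $\ell$ has positive eigenvalues, it preserves each $c_0E_j$. So one of these subspaces contains the plane of the Jordan block. The distortion of $A^n=c_n^{-1}\ell^nc_0$ on the corresponding $E_j$ tends to infinity. But conformality keeps it bounded along the returns to a set of positive measure. This is a contradiction. \qed

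\subsection{Proof of Theorem~\ref{t.sharp}(b)}

By Mostow's theorem \cite{Mo}, the group is $H=S\ltimes U$, where $U\ne\{e\}$ is the unipotent radical and every reductive subgroup of $H$ is conjugate into $S$. The group $H$ acts affinely on the non-zero vector space $\mathfrak v=U/[U,U]$, with $S$ acting linearly.

Let $\omega_n=b_ns_n$, with all factors independent. The $s_n$ have a compactly supported law generating a Zariski dense subgroup of $S$. The $b_n$ have a symmetric law of full support in $U$, and their images $\bar b_n\in\mathfrak v$ satisfy $\operatorname{Prob}(\log\|\bar b_n\|>t)\ge t^{-1/2}$ for large $t$. The hull of $A(\omega)=\omega_0$ is $H$, and we take $c$ with values in $H$.

Suppose that $A$ is block conformal. Extend the inner product of each block by zero on the other blocks, and apply Lemma~\ref{l.constant} to the resulting finite set of lines of quadratic forms. A subgroup of finite index in $L$ then acts by similarities on the summands of a splitting of $V$. So $L$ is reductive, and it fixes a point $z_0\in\mathfrak v$. The family $z(\omega)=c(\omega)z_0$ satisfies $A^n(\omega)z(\omega)=z(T^n\omega)$.

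Let $C>1$ bound the norms of $s_0^{\pm1}$ on $\mathfrak v$. The translation part of $A^n$ is
\[
t_n=\sum_{0\le i<n}s_{n-1}\cdots s_{i+1}\bar b_i ,
\]
and $\|t_n\|\le\|z(T^n\omega)\|+C^n\|z(\omega)\|$. So $\operatorname{Prob}(\|t_n\|>C^{2n})\to0$. On the other hand, given $(s_i)$ the terms of the sum are independent and symmetric. L\'evy's inequality gives
\[
\operatorname{Prob}(\|t_n\|>C^{2n})\ge\tfrac12\operatorname{Prob}\Bigl(\max_{0\le i<n}\|\bar b_i\|>C^{3n}\Bigr)\longrightarrow\tfrac12 .
\]
This is a contradiction. \qed

\end{document}
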